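\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[normalem]{ulem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Leb}{\mathrm{L}}

\begin{document}

\title[A contraction argument]{A contraction argument for the local limit of nonlocal traffic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u_\eps$ solve the nonlocal traffic model
$\partial_t u_\eps+\partial_x(V(u_\eps\ast\gamma_\eps)\,u_\eps)=0$, where $\gamma_\eps$ is a rescaled one-sided convex kernel. Colombo, Crippa, Marconi, and Spinolo proved that the averages $w_\eps\coloneqq u_\eps\ast\gamma_\eps$ converge to the entropy solution of the local conservation law as $\eps\searrow0$. De Nitti and Huang extended the convergence to $u_\eps$, in $\Leb^2$ and for integrable data, by Fourier analysis. We give a short, elementary proof of their theorem. The tangent-line inequality for the kernel shows that $u_\eps-w_\eps$ is the fixed point of a contraction, and this yields $\|u_\eps-w_\eps\|_{\Leb^1}\le C\eps\,\TV(w_\eps)$ with an explicit constant. The argument does not need integrable data, and it gives convergence in every $\Leb^p$, $1\le p<\infty$, at every time.
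\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This note concerns the limit $\eps\searrow0$ in the traffic model
\begin{align}\label{eq:nonlocal}
\begin{cases}
\partial_t u_\eps+\partial_x\big(V(w_\eps)\,u_\eps\big)=0, & t>0,\ x\in\R,\\
u_\eps(0,x)=u_0(x), & x\in\R.
\end{cases}
\end{align}
Here $u_\eps$ is the density of cars, and drivers choose their speed according to the \emph{nonlocal impact}
\[
w_\eps(t,\cdot)\coloneqq u_\eps(t,\cdot)\ast\gamma_\eps,\qquad \gamma_\eps(z)\coloneqq\eps^{-1}\gamma(z/\eps).
\]
Our hypotheses on the initial datum and on the \emph{velocity function} $V:\R\to\R_+$ are
\begin{gather}
u_0\in\Leb^\infty(\R),\qquad 0\le u_0\le1,\qquad \TV(u_0)<+\infty,\label{ass:u0}\\
V\in\mathrm{Lip}([0,1]),\qquad V'\le0\ \text{ on }[0,1],\label{ass:V}
\end{gather}
where $\TV$ is the total variation on $\R$. The kernel satisfies
\begin{align}\label{ass:gamma}
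\begin{aligned}
&\gamma\in\mathrm{BV}(\R),\quad \gamma\ge0,\quad \operatorname{supp}\gamma\subset\,]-\infty,0],\quad
\gamma\text{ is convex and non-decreasing on }]-\infty,0],\\
&\int_{-\infty}^0\gamma(z)\,\d z=1,\qquad m\coloneqq\int_{-\infty}^0|z|\gamma(z)\,\d z<+\infty.
\end{aligned}
\end{align}
In this setting, \eqref{eq:nonlocal} has exactly one bounded weak solution. It takes values in $[0,1]$, and both $u_\eps$ and $w_\eps$ belong to $\mathrm C(\R_+;\Leb^1_{\mathrm{loc}}(\R))$; see \cite[Proposition 2.1 and Corollary 2.2]{CCMS23}. The expected limit is the \emph{entropy solution} $u$ of
\begin{align}\label{eq:local}
\begin{cases}
\partial_t u+\partial_x\big(V(u)\,u\big)=0, & t>0,\ x\in\R,\\
u(0,x)=u_0(x), & x\in\R,
\end{cases}
\end{align}
which also takes values in $[0,1]$ and belongs to $\mathrm C(\R_+;\Leb^1_{\mathrm{loc}}(\R))$ (see \cite{Kru70}).

The behavior of the nonlocal impact was determined by Colombo, Crippa, Marconi, and Spinolo \cite[Theorems 1.1 and 1.3]{CCMS23}. Under \eqref{ass:u0}--\eqref{ass:gamma}, for every $\eps>0$ and a.\,e.\ $t>0$,
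\begin{align}
\TV(w_\eps(t,\cdot))&\le\TV(u_0),\label{eq:tv}\\
\|w_\eps(t,\cdot)-u(t,\cdot)\|_{\Leb^1(\R)}&\le C_0\big(\eps+\sqrt{\eps t}\big)\TV(u_0),\label{eq:rate-w}
\end{align}
where $C_0$ depends only on $\gamma$ and $V$. For weaker hypotheses on the data and the kernel, we refer to \cite{CDH25}, which obtains strong convergence of $w_\eps$ by compensated compactness, and to \cite{KP26}, which obtains weak-$\ast$ convergence through Hamilton--Jacobi equations.

Strong convergence of the density is a separate question, since averaging can hide oscillations and the total variation of $u_\eps$ may blow up as $\eps\searrow0$ (see \cite{CCMS21}). It was first proved for monotone data in \cite{KP19} and for certain data bounded away from zero in \cite{BS20,BS21,CCMS21}. For the exponential kernel, it was proved in \cite{CCDKP23} by means of the relation
\begin{align}\label{eq:exp}
w_\eps-u_\eps=\eps\,\partial_xw_\eps,
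\end{align}
which shows that $\|u_\eps-w_\eps\|_{\Leb^1(\R)}=\eps\,\TV(w_\eps)$.

The general case is due to De Nitti and Huang \cite[Theorem 1.1]{DH25}. Assuming \eqref{ass:u0}--\eqref{ass:gamma} and $u_0\in\Leb^1(\R)$, they showed that $u_\eps(t,\cdot)\to u(t,\cdot)$ in $\Leb^2(\R)$ for a.\,e.\ $t>0$. Starting from \eqref{eq:tv}--\eqref{eq:rate-w}, their proof uses an energy estimate, a splitting into low and high frequencies, and a lower bound for the Fourier symbol of a nonlocal quadratic form.

We start from the same two estimates and replace the rest of the proof by one application of the contraction principle. It shows that the consequence of \eqref{eq:exp} noted above persists, as an inequality, for every kernel in the class \eqref{ass:gamma}.

\begin{theorem}[Strong convergence of the density]\label{th:main}
Suppose that \eqref{ass:u0}--\eqref{ass:gamma} hold. For all $\eps>0$ and $t\ge0$, the weak solution $u_\eps$ of \eqref{eq:nonlocal} satisfies
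\begin{align}\label{eq:gap}
\|u_\eps(t,\cdot)-w_\eps(t,\cdot)\|_{\Leb^1(\R)}\le18\,m\,\eps\,\TV(u_0).
\end{align}
Moreover, if $u$ is the entropy solution of \eqref{eq:local} and $1\le p<\infty$, then
\begin{align}\label{eq:rate-u}
\|u_\eps(t,\cdot)-u(t,\cdot)\|_{\Leb^p(\R)}^p\le(C_0+18\,m)\big(\eps+\sqrt{\eps t}\big)\TV(u_0).
\end{align}
In particular, $\|u_\eps(t,\cdot)-u(t,\cdot)\|_{\Leb^2(\R)}\to0$ as $\eps\searrow0$ for every $t\ge0$.
\end{theorem}

The last assertion contains \cite[Theorem 1.1]{DH25} and does not require $u_0\in\Leb^1(\R)$. The rates are compared in Remark~\ref{rmk:rate}.

\section{Proof of the main result}
\label{sec:proof}

We write $\gamma(0)$ for the left limit of $\gamma$ at $0$, and $\gamma'$ for the a.\,e.\ derivative of $\gamma$, which vanishes on $]0,+\infty[$. By \eqref{ass:gamma}, $\gamma$ is locally Lipschitz on $]-\infty,0[$ and tends to $0$ at $-\infty$. Hence $\gamma'\ge0$ has integral $\gamma(0)$, and the distributional derivative of $\gamma$ on $\R$ is $\gamma'-\gamma(0)\delta_0$. It follows that, for every $v\in\Leb^\infty(\R)$, the function $v\ast\gamma$ is Lipschitz and
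\begin{align}\label{eq:volterra}
\gamma(0)\,v=v\ast\gamma'-(v\ast\gamma)'.
\end{align}
This formula appears in \cite[Section 2]{CCMS23}, and the idea of reading it as a Volterra equation for $v$ comes from \cite{DH25}.

Since $\|\gamma'\|_{\Leb^1}=\gamma(0)$, equation \eqref{eq:volterra} just fails to be solvable by the classical contraction argument (see, e.\,g., \cite{GLS90}). Our observation is that subtracting a suitable multiple of $\gamma$ from $\gamma'$ strictly lowers its $\Leb^1$-norm. This is immediate for the kernels of \cite{CCMS21}, which satisfy $\gamma\le D\gamma'$ for some $D>0$, and we show that convexity is enough. A similar combination of a kernel and its derivative occurs in the total variation estimates of \cite{KP25}.

\begin{proof}[Proof of Theorem~\ref{th:main}]
The left-hand sides of \eqref{eq:tv} and \eqref{eq:rate-w} are lower semicontinuous in $t$, because $w_\eps,u\in\mathrm C(\R_+;\Leb^1_{\mathrm{loc}}(\R))$. Both estimates therefore hold for every $t\ge0$. Fix $t\ge0$ and $\eps>0$, and set
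\[
f(x)\coloneqq u_\eps(t,\eps x),\qquad g(x)\coloneqq w_\eps(t,\eps x)=(f\ast\gamma)(x),\qquad v\coloneqq f-g.
\]
Then $v$ is bounded, $g$ is Lipschitz, and $\|g'\|_{\Leb^1}=\TV(w_\eps(t,\cdot))\le\TV(u_0)$.

\medskip
\uline{Step 1.} \emph{The modified kernel.}
Let
\[
R\coloneqq4m>0,\qquad a\coloneqq R\,\gamma(0),\qquad K\coloneqq R\,\gamma'-\gamma.
\]
For a.\,e.\ $z<0$, convexity gives $\gamma(z-R)\ge\gamma(z)-R\,\gamma'(z)=-K(z)$, and so
\[
|K(z)|\le K(z)+2\gamma(z-R).
\]
We integrate over $]-\infty,0[$. Since $\int K=a-1$ and $\int_{-\infty}^{-R}\gamma\le m/R=\frac14$, we find
\begin{align}\label{eq:K}
\|K\|_{\Leb^1}\le a-\tfrac12.
\end{align}

\medskip
\uline{Step 2.} \emph{The equation for $v$.}
Multiplying \eqref{eq:volterra} by $R$ and substituting $R\,\gamma'=K+\gamma$, we get
\begin{align}\label{eq:fixed}
a\,v=v\ast K+h,\qquad\text{where}\quad h\coloneqq v\ast\gamma-R\,(v\ast\gamma)'\in\Leb^\infty(\R).
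\end{align}
The source $h$ depends only on $g$, because $v\ast\gamma=g-g\ast\gamma$. From $\|g-g(\cdot-z)\|_{\Leb^1}\le|z|\,\|g'\|_{\Leb^1}$ we obtain $\|g-g\ast\gamma\|_{\Leb^1}\le m\|g'\|_{\Leb^1}$. Therefore
\begin{align}\label{eq:h}
\|h\|_{\Leb^1}\le\|g-g\ast\gamma\|_{\Leb^1}+R\,\|g'-g'\ast\gamma\|_{\Leb^1}\le(m+2R)\,\|g'\|_{\Leb^1}=9m\,\|g'\|_{\Leb^1}.
\end{align}

\medskip
\uline{Step 3.} \emph{Contraction and conclusion.}
By \eqref{eq:K} and Young's inequality, the map $\varphi\mapsto a^{-1}(\varphi\ast K+h)$ is a strict contraction both on $\Leb^\infty(\R)$ and on $\Leb^1(\R)\cap\Leb^\infty(\R)$. Its unique fixed point in $\Leb^\infty(\R)$, which is $v$ by \eqref{eq:fixed}, thus belongs to $\Leb^1(\R)$. Taking norms in \eqref{eq:fixed} gives $a\|v\|_{\Leb^1}\le(a-\frac12)\|v\|_{\Leb^1}+\|h\|_{\Leb^1}$. Together with \eqref{eq:h}, this shows that
\begin{align}\label{eq:key}
\|f-g\|_{\Leb^1}\le2\|h\|_{\Leb^1}\le18\,m\,\|g'\|_{\Leb^1}.
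\end{align}
Since $\|u_\eps(t,\cdot)-w_\eps(t,\cdot)\|_{\Leb^1}=\eps\|f-g\|_{\Leb^1}$, we have proved \eqref{eq:gap}. Adding \eqref{eq:rate-w} gives \eqref{eq:rate-u} for $p=1$. The case $p>1$ follows because $|u_\eps-u|\le1$.
\end{proof}

\begin{remark}[Convergence rate]\label{rmk:rate}
For $p=2$ and $0<\eps\le1$, estimate \eqref{eq:rate-u} implies
\[
\|u_\eps(t,\cdot)-u(t,\cdot)\|_{\Leb^2(\R)}\le C(\gamma,V)\,\TV(u_0)^{\frac12}\big(\eps(1+t)\big)^{\frac14}.
\]
This is the rate of \cite[Remark 2.1]{DH25}, with $\TV(u_0)$ in place of $\|u_0\|_{\Leb^1(\R)}+\TV(u_0)$. For $p=1$, it shows that $u_\eps$ converges at the rate that \eqref{eq:rate-w} provides for $w_\eps$. The bound \eqref{eq:gap} is optimal up to the factor $18$: if $u_0$ is the indicator function of $[0,+\infty[$, then $\TV(u_0)=1$ and $\|u_0-u_0\ast\gamma_\eps\|_{\Leb^1(\R)}=m\,\eps$.
\end{remark}

\begin{remark}[The role of convexity]
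Steps 1--3 do not use the conservation law. They prove \eqref{eq:key} for every $f\in\Leb^\infty(\R)$ such that $g=f\ast\gamma$ has finite total variation. Convexity cannot simply be dropped from this statement: if $\gamma$ is the indicator function of $[-1,0]$ and $f(x)=\sin(2\pi x)$, then $g=0$.
\end{remark}

\end{document}
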